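# A short proof that plane curves contain generic points of the graph of $j$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aslanyan, Eterović and Kirby proved that a plane curve which is not a horizontal or vertical line, and is not defined over the $j$-algebraic numbers, contains generic points of the form $(z,j(z))$. We deduce this from the Ax–Schanuel inequality by a half-page counting argument with a single derivation. We also prove that inequality directly, so the whole proof rests on classical facts about $j$. Finally, we give a short proof of their second theorem, that three closure operators on a $j$-field coincide.

## 1. Introduction

Let $\mathbb H=\mathbb C\setminus\mathbb R$. Extend $j$ from the upper half-plane $\mathbb H^+$ by reflection, so that $j(-z)=j(z)$. Put $J=(j,j',j'')$, $G=\mathrm{GL}_2(\mathbb Q)$ and $\Gamma=\mathrm{PSL}_2(\mathbb Z)$.

A *$j$-derivation* is a derivation $\partial$ of the field $\mathbb C$ such that
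$$\partial\bigl(j^{(t)}(z)\bigr)=j^{(t+1)}(z)\,\partial z\qquad(z\in\mathbb H,\ t=0,1,2).$$
Let $C$ be the intersection of the kernels of all $j$-derivations. Curves are irreducible, as in [AEK, §5.1].

**Theorem 1.** *Let $V\subset\mathbb C^2$ be a curve that is neither a horizontal nor a vertical line and is not defined over $C$. Then the set*
$$Z=\{z\in\mathbb H:(z,j(z))\in V\}$$
*is infinite, and $Z\cap L$ is finite for every field $C\subseteq L\subseteq\mathbb C$ with $\operatorname{trdeg}_C L<\infty$.*

*In particular, for every finitely generated field $F\subset\mathbb C$, all but finitely many $z\in Z$ satisfy $\operatorname{trdeg}_F F(z,j(z))\ge1$.*

The last sentence follows by taking $L=\overline{C(F)}$. It contains the main result of Aslanyan, Eterović and Kirby [AEK, Theorem 1.1].

### Previous proofs

Eterović and Herrero [EH] obtained generic points without the hypothesis on $C$, but assuming the modular Schanuel conjecture. The unconditional proof in [AEK] has four ingredients.

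1. The Ax–Schanuel theorem for $j$. Pila and Tsimerman [PT] proved it using o-minimality. Blázquez-Sanz, Casale, Freitag and Nagloo [BCFN] later proved it using principal connections and model theory.
2. The existence of "convenient generators" for $F$. This requires a predimension, self-sufficient closures, an extension theorem for $j$-derivations along transfinite chains, and the equality of two pregeometries.
3. The finiteness of $Z$ within each $G$-orbit [EH, Proposition 7.13]. This rests on isogeny estimates and gonality bounds for modular curves.
4. The infinitude of $Z$ [EH, Theorem 1.1].

Eterović [E] extended the theorem to higher dimensions under an existence hypothesis, which Aslanyan [A] has since proved. That route also uses convenient generators. I know of no earlier proof that avoids them.

### What is new

The contribution is the simpler proof.

- Section 2 eliminates ingredient 2. It reduces the required case of ingredient 3 to the irreducibility of the modular polynomials. It also includes the one-variable form of the argument of [EH] for ingredient 4. If one quotes Ax–Schanuel, as [AEK] does, **Section 2 is the entire proof**.
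- Section 3 proves the required form of ingredient 1, so that no difficulty is left in a citation. It reduces the connection-form method of [BCFN] to a calculation with $2\times2$ matrices and a lemma on compact Riemann surfaces. It uses no o-minimality, model theory or differential Galois theory.
- Section 4 is not needed for Theorem 1. It proves [AEK, Theorem 1.2], replacing self-sufficient extensions by the choice of one minimal finite set.

No result of [AEK], [EH], [PT] or [BCFN] is assumed.

### Classical facts

We use the following properties of $j$; see [L] and [M].

**(F1)** The map $j:\mathbb H^+\to\mathbb C$ is the quotient by $\Gamma$, and $j=q^{-1}+744+\cdots$ with $q=e^{2\pi i\tau}$. The values $0$ and $1728$ are taken only at quadratic irrationals, and $j'\neq0$ wherever $j\ne0,1728$.

**(F2)** The modular polynomial $\Phi_N\in\mathbb Z[X,Y]$ is irreducible and has degree at least $N$ in each variable. For $z,w\in\mathbb H$, we have $w\in Gz$ if and only if $\Phi_N(j(z),j(w))=0$ for some $N$.

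**(F3)** We have
$$j'''=\frac32\,\frac{j''^2}{j'}-R(j)\,j'^3,\qquad R(y)=\frac{y^2-1968y+2654208}{2y^2(y-1728)^2}.$$

**(F4)** We have $j'^6=-(2\pi)^6j^4(j-1728)^3\Delta$, where $\Delta=q\prod_{m\ge1}(1-q^m)^{24}$.

## 2. Proof of Theorem 1

We use the following case of the Ax–Schanuel theorem, proved in Section 3.

> **(AS)** Let $\partial$ be a $j$-derivation with kernel $k$. If $z_1,\dots,z_n\in\mathbb H\setminus k$ lie in distinct $G$-orbits, then $\operatorname{trdeg}_k k(z_1,J(z_1),\dots,z_n,J(z_n))\ge3n$.

Write $V=\{p=0\}$, where $p$ is irreducible and has one coefficient equal to $1$. Since $V$ is not a horizontal or vertical line, $p(a,Y)$ and $p(X,a)$ are nonzero for all $a\in\mathbb C$. Since $V$ is not defined over $C$, some $j$-derivation $\partial$ does not kill all the coefficients of $p$. Put $k=\ker\partial\supseteq C$.

We may enlarge $L$ so that it is algebraically closed and contains the coefficients of $p$. Then $j(z)\in L$ for all $z\in Z\cap L$.

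**Step 1: $Z$ is infinite.** Choose $x\in\mathbb Z$ such that $p(x,Y)$ has a simple root. Then $V$ has a holomorphic branch $Y=\phi(X)$ near $x$. Define $\gamma_m\in\Gamma$ by $\gamma_m\tau=x-1/(\tau+m)$. On a small disc around a point of $j^{-1}(\phi(x))$, we have uniformly
$$j(\gamma_m\tau)-\phi(\gamma_m\tau)=j(\tau)-\phi(\gamma_m\tau)\longrightarrow j(\tau)-\phi(x).$$
By Hurwitz's theorem, the left side has a zero $\tau_m$ in the disc for all large $m$. The points $\gamma_m\tau_m\in Z$ are nonreal and tend to the real number $x$. So there are infinitely many of them.

**Step 2: $Z\cap k$ is finite.** Let $p^\partial$ be obtained by applying $\partial$ to the coefficients of $p$. It is nonzero, has degree at most $\deg p$, and has a coefficient $0$ where $p$ has $1$. Hence it is coprime to $p$. If $z\in Z\cap k$, then $j(z)\in k$, so applying $\partial$ to $p(z,j(z))=0$ gives $p^\partial(z,j(z))=0$. Two coprime polynomials have finitely many common zeros.

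**Step 3: $(Z\cap L)\setminus k$ meets finitely many $G$-orbits.** Suppose that $z_1,\dots,z_n$ lie in this set and in distinct orbits. All $z_i$ and $j(z_i)$ lie in $L$, and there are $2n$ further numbers $j'(z_i),j''(z_i)$. So (AS) gives
$$3n\le\operatorname{trdeg}_CL+2n,$$
that is, $n\le\operatorname{trdeg}_CL$.

**Step 4: if $z\in\mathbb H\setminus k$, then $Z\cap Gz$ is finite.** The number $z$ is transcendental, so $\partial j(z)=j'(z)\partial z\ne0$ by (F1). Hence $j(z)$ is transcendental too.

Let $F_0$ be the field generated by $z$, $j(z)$ and the coefficients of $p$. Choose a transcendence basis $T$ of $F_0/\mathbb Q$ containing $j(z)$, and put $e=[F_0:\mathbb Q(T)]<\infty$.

Let $w\in Z\cap Gz$. Since $w\in F_0$ and $p(w,j(w))=0$, the degree of $j(w)$ over $\mathbb Q(T)$ is at most $e\deg p$. But $j(w)$ is a root of some $\Phi_N(j(z),Y)$, which is irreducible over $\mathbb Q(T)$ by Gauss's lemma. Therefore $N\le e\deg p$. This leaves finitely many values of $j(w)$, and the equation $p(w,j(w))=0$ leaves finitely many $w$ for each.

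Steps 2–4 show that $Z\cap L$ is finite. ∎

## 3. Proof of the Ax–Schanuel inequality

Let $k\subseteq K$ be fields of characteristic zero. We use three standard facts about Kähler differentials:

- $\operatorname{Der}_kK$ is the dual of $\Omega_{K/k}$.
- The differentials of a set $X\subseteq K$ span a subspace of dimension $\operatorname{trdeg}_kk(X)$.
- A derivation from a subfield into $K$ extends to $K$.

A *jet* is a tuple $P=(z,y,y',y'')\in K^4$ with $y\ne0,1728$ and $y'\ne0$. Here the primes are only labels. Put $y'''=\frac32y''^2/y'-R(y)y'^3$, and define the forms
$$\beta_t(P)=dy^{(t)}-y^{(t+1)}dz\qquad(t=0,1,2).$$
A derivation *respects* $P$ if it annihilates these three forms.

**Proposition 2.** *Let $\mathcal D$ be a set of derivations of $K$ respecting the jets $P_1,\dots,P_n$, and let $k$ be the intersection of their kernels. Suppose that $z_i\notin k$ for all $i$, and that $\Phi_N(y_i,y_l)\ne0$ for all $N$ and all $i\ne l$. Then the $3n$ forms $\beta_t(P_i)$ are linearly independent in $\Omega_{K/k}$.*

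The forms lie in the span of the differentials of the coordinates of the $P_i$. So the proposition gives $\operatorname{trdeg}_kk(P_1,\dots,P_n)\ge3n$. By (F1)–(F3), taking $P_i=(z_i,J(z_i))$ yields (AS).

### 3.1. The linear differential equation

Given a jet, choose $s$ with $s^2=y'$ and put $r=y''/(2s^3)$. Define
$$M=\begin{pmatrix}s&zs\\ r&zr+1/s\end{pmatrix}\in\mathrm{SL}_2,\qquad A(y)=\begin{pmatrix}0&1\\-R(y)/2&0\end{pmatrix}.$$
A derivation $\xi$ respects the jet if and only if
$$\xi M=(\xi y)\,A(y)M.\tag{1}$$
Indeed, comparing entries shows that (1) is equivalent to
$$\xi y=s^2\xi z,\qquad \xi s=r\,\xi y,\qquad \xi r=-\tfrac12R(y)s\,\xi y.$$
Since $y'=s^2$ and $y''=2s^3r$, these say successively that $\xi$ kills $\beta_0$, $\beta_1$ and $\beta_2$.

In particular, the matrix $M(\tau)$ of the analytic jet $(\tau,J(\tau))$ is a local fundamental solution of $dM=A(y)M\,dy$, where $y=j(\tau)$.

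### 3.2. Two consequences of monodromy

The next lemma is classical in substance. Part (a) is closely related to Mahler's theorem [M]. Part (b) expresses the fact that monodromy determines a non-isotrivial family of elliptic curves up to isogeny; compare [D, §4.4] and [S]. I claim no novelty for the use of $\Delta$ in its proof.

**Lemma 3.** *Let $E$ be a function field in one variable over an algebraically closed field $k$ of characteristic zero, and let $y_1,y_2\in E\setminus k$.*

*(a) No $\rho\in E$ satisfies $d\rho=-(\rho^2+R(y_1)/2)\,dy_1$.*

*(b) If $U\in\mathrm{SL}_2(E)$ satisfies $dU=A(y_1)U\,dy_1-UA(y_2)\,dy_2$, then $\Phi_N(y_1,y_2)=0$ for some $N$.*

*Proof.* The data are defined over a countable algebraically closed field, which embeds in $\mathbb C$. So we may assume that $k=\mathbb C$ and that $E$ is the function field of a compact Riemann surface $\Sigma$.

Away from a finite subset of $\Sigma$, we can write locally $y_i=j(\tau_i)$ with $\tau_i$ holomorphic and valued in $\mathbb H^+$. Continuation along a loop replaces $\tau_i$ by $\gamma_i\tau_i$ with $\gamma_i\in\Gamma$. Since $y_1$ is a finite branched covering, (F1) shows that the elements $\gamma_1$ which occur form a subgroup $\Gamma'$ of finite index. Thus every point of $\mathbb P^1(\mathbb Q)$ is the unique fixed point of some parabolic element of $\Gamma'$.

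(a) Suppose that $\rho$ exists. Then $\psi=\exp\int\rho\,dy_1$ solves $d^2\psi/dy_1^2=-R(y_1)\psi/2$. By §3.1,
$$\psi=(v_1+v_2\tau_1)\sqrt{j'(\tau_1)}$$
for constants $v_1,v_2$, not both zero. Since $\rho$ is single-valued, continuation multiplies $\psi$ by a constant. For $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\Gamma'$ we have $\sqrt{j'(\gamma\tau)}=\pm(c\tau+d)\sqrt{j'(\tau)}$. So $v_1(c\tau+d)+v_2(a\tau+b)$ is proportional to $v_1+v_2\tau$. Hence all of $\Gamma'$ fixes $-v_1/v_2\in\mathbb P^1(\mathbb C)$, which is impossible.

(b) For any local choice of $\tau_1$ and $\tau_2$, the matrix $M(\tau_1)^{-1}UM(\tau_2)$ has zero differential. It is therefore a constant $h\in\mathrm{SL}_2(\mathbb C)$. Taking the upper right entry of $U=M(\tau_1)hM(\tau_2)^{-1}$ gives
$$U_{12}=\sqrt{j'(\tau_1)}\sqrt{j'(\tau_2)}\;Q,\qquad Q=\begin{pmatrix}1&\tau_1\end{pmatrix}h\begin{pmatrix}-\tau_2\\1\end{pmatrix}.$$
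By (F4),
$$f:=\frac{U_{12}^{12}}{\prod_{i=1}^2y_i^4(y_i-1728)^3}=(2\pi)^{12}Q^{12}\Delta(\tau_1)\Delta(\tau_2).\tag{2}$$
The function $f$ is meromorphic on $\Sigma$. We show that it is zero.

Take any $x\in\Sigma$, a local coordinate $t$ vanishing at $x$, and a small slit disc around $x$. Choose each $\tau_i$ on the slit disc as follows.

- If $y_i(x)$ is finite, choose $\tau_i$ tending to a point of $\mathbb H^+$ as $t\to0$.
- If $y_i(x)=\infty$, invert the $q$-expansion of $j$. This gives $\tau_i=O(\log(1/|t|))$ and $\Delta(\tau_i)=O(|t|)$.

Formula (2) holds for these choices, with some constant $h$. It shows that $f$ is bounded near $x$, and tends to zero if $x$ is a pole of $y_1$. So $f$ has no poles and has a zero, whence $f=0$.

Thus $Q=0$, which says that $\tau_2=g\tau_1$ for some $g\in\mathrm{PGL}_2(\mathbb C)$. Continuing this identity along loops gives $g\Gamma'g^{-1}\subseteq\Gamma$. Hence $g$ sends $0,1,\infty$ to fixed points of parabolic elements of $\Gamma$, which lie in $\mathbb P^1(\mathbb Q)$. Therefore $g\in\mathrm{PGL}_2(\mathbb Q)$, and (F2) applies. ∎

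### 3.3. Proof of Proposition 2

Extend the derivations to $\overline K$. Independence over the new field of constants implies independence over $k$. So we may assume that $K$, and hence $k$, is algebraically closed. Note that $y_i\notin k$, since $\partial y_i=y_i'\partial z_i$ for $\partial\in\mathcal D$.

Let $M_i$ be the matrix of $P_i$. Define a $K$-linear map
$$\omega=(\omega_1,\dots,\omega_n):\operatorname{Der}_kK\to\mathfrak{sl}_2(K)^n$$
by
$$\xi M_i=(\xi y_i)A(y_i)M_i+M_i\,\omega_i(\xi).\tag{3}$$
The matrices $\omega_i(\xi)$ have trace zero because $\det M_i=1$ and $\operatorname{tr}A=0$. By (1), $\ker\omega$ is the common kernel of the $3n$ forms. It therefore suffices to show that $\omega$ is onto.

**The image comes from a Lie algebra over $k$.** Compute $\xi\eta M_i-\eta\xi M_i$ from (3). The terms symmetric in $\xi$ and $\eta$ cancel, leaving
$$\omega([\xi,\eta])=[\omega(\xi),\omega(\eta)]+\xi(\omega(\eta))-\eta(\omega(\xi)).\tag{4}$$
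Let $H$ be the image of $\omega$. For $\partial\in\mathcal D$ we have $\omega(\partial)=0$. So (4) shows that $H$ is stable under applying $\partial$ to entries.

We now argue as Ax does in [Ax]. Take the reduced echelon basis of $H$ in the standard coordinates. Applying $\partial$ to a basis vector gives a vector of $H$ whose pivot coordinates vanish, hence zero. So $H$ is spanned by
$$\mathfrak h=H\cap\mathfrak{sl}_2(k)^n.$$
By (4), $\mathfrak h$ is a Lie algebra. Let $\pi_i:\mathfrak h\to\mathfrak{sl}_2(k)$ be its projections.

**Each $\pi_i$ is onto.** Otherwise its image has dimension at most two, so it is solvable and has a common eigenvector $v\in k^2$. Then $v$ is an eigenvector of every $\omega_i(\xi)$. Write $M_iv=(\psi,\chi)^{\mathsf T}$. We have $\psi=s_i(v_1+v_2z_i)\neq0$ because $z_i\notin k$. By (3), the ratio $\rho=\chi/\psi$ satisfies
$$\xi\rho=-(\rho^2+R(y_i)/2)\,\xi y_i\qquad\text{for all }\xi\in\operatorname{Der}_kK.$$
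So $d\rho$ is a multiple of $dy_i$, and $\rho$ is algebraic over $k(y_i)$. This contradicts Lemma 3(a).

**The kernels of the $\pi_i$ are distinct.** Suppose that $\ker\pi_1=\ker\pi_2$. Then $\pi_1$ and $\pi_2$ differ by an automorphism of $\mathfrak{sl}_2(k)$, and every such automorphism is a conjugation. So there is $\sigma\in\mathrm{SL}_2(k)$ with $\omega_1(\xi)\sigma=\sigma\omega_2(\xi)$ for all $\xi$. By (3), the matrix $U=M_1\sigma M_2^{-1}$ satisfies
$$dU=A(y_1)U\,dy_1-UA(y_2)\,dy_2.$$
In particular, its entries are algebraic over $k(y_1,y_2)$.

If $y_1,y_2$ are algebraically dependent over $k$, Lemma 3(b) gives $\Phi_N(y_1,y_2)=0$, contrary to hypothesis.

If they are independent, take differentials over $\overline{k(y_2)}$ instead. The equation becomes $dU=A(y_1)U\,dy_1$. Choose a column $(\psi,\chi)^{\mathsf T}$ of $U$ with $\psi\ne0$. Then $\rho=\chi/\psi$ contradicts Lemma 3(a) over $\overline{k(y_2)}$.

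**Conclusion (Goursat's argument).** For $l\neq i$, the ideal $\pi_i(\ker\pi_l)$ is nonzero, so it is all of the simple algebra $\mathfrak{sl}_2(k)$. An iterated bracket of the ideals $\ker\pi_l$, for $l\ne i$, lies in each of them. It still maps onto the $i$-th factor, because $[\mathfrak{sl}_2,\mathfrak{sl}_2]=\mathfrak{sl}_2$. Hence $\mathfrak h$ contains every factor of $\mathfrak{sl}_2(k)^n$, and $\omega$ is onto. ∎

This completes the proof of Theorem 1.

## 4. The three closure operators

We recall the definitions of [AEK]. A *$j$-field* is a field $K$ of characteristic zero with a $G$-stable subset $D$ and functions $j,j',j'',j''':D\to K$. We use only the following parts of its axioms.

- If $z\in D$ is transcendental, then $(z,J(z))$ is a jet and (F3) holds at $z$.
- The equivalence in (F2) holds on $D$.
- For $g\in G$ and the corresponding $N$, the identity $\Phi_N(j(z),j(gz))=0$ holds on $D$ together with its first three formal derivatives.

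For $A\subseteq K$, the three operators are defined as follows.

1. $j\mathrm{cl}(A)$ is the common kernel of the $j$-derivations of $K$ that kill $A$. Put $C=j\mathrm{cl}(\emptyset)$.

2. $\mathrm{kcl}(A)$ consists of the first coordinates of solutions of *Khovanskii systems* over $A$. These are systems $f_1=\dots=f_m=0$, $\det(\partial f_i/\partial X_l)\ne0$ in $m$ variables, with $f_i\in\mathbb Z[A][\mathbf X,J(\mathbf X)]$. Derivatives are formal, and $J$ is applied only to coordinates lying in $D$.

3. For finite $Y\subset K$, let $n(Y)$ be the number of $G$-orbits meeting $(Y\cap D)\setminus C$. Put
$$\delta(Y)=\operatorname{trdeg}_C C\bigl(Y,J(G\cdot(Y\cap D))\bigr)-3n(Y),\qquad\dim_\delta X=\min_{Y\supseteq X\text{ finite}}\delta(Y).$$
Then $a\in\mathrm{cl}_\delta(A)$ means that $\dim_\delta(A_0\cup\{a\})=\dim_\delta A_0$ for some finite $A_0\subseteq A$.

**Theorem 4** ([AEK, Theorem 1.2]). *In every $j$-field, $j\mathrm{cl}=\mathrm{kcl}=\mathrm{cl}_\delta$, and this operator is a pregeometry.*

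Following Kirby [K] and [AEK], we translate the problem into differentials. For a subfield $F$, work in $\Omega_{K/F}$. Let $\langle X\rangle$ be the span of the $dx$ with $x\in X$. For $S\subseteq D$, let $B_S$ be the span of the forms
$$\beta_t(z)=dj^{(t)}(z)-j^{(t+1)}(z)\,dz\qquad(z\in S,\ t=0,1,2).$$
We first note that
$$B_{\{w\}}=B_{\{z\}}\quad\text{if }w=gz\text{ with }g\in G\text{ and }j(z)\text{ is transcendental over }\mathbb Q.\tag{5}$$
To see this, let $E_t=0$ be the $t$-th formal derivative of the modular identity. For $t\le2$, expand $dE_t-E_{t+1}dz=0$ by the chain rule. The result is a linear relation among the $\beta_u(z)$ and $\beta_u(w)$ with $u\le t$. The coefficient of $\beta_t(w)$ is
$$g'(z)^t\,\frac{\partial\Phi_N}{\partial Y}(j(z),j(w)).$$
It is nonzero because $\Phi_N(j(z),Y)$ is separable. Hence $B_{\{w\}}\subseteq B_{\{z\}}$. Since $j(w)$ is also transcendental, symmetry gives (5).

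The next lemma replaces the theory of self-sufficient extensions.

**Lemma 5.** *For every subfield $F$ and finite $X\subset K$, there is a finite $S\subseteq D$ such that, in $\Omega_{K/F}$,*
$$\langle X\rangle\cap B_D\subseteq B_S\qquad\text{and}\qquad\langle S\rangle\subseteq\langle X\rangle+B_S.$$

*Proof.* The space $W=\langle X\rangle\cap B_D$ is finite-dimensional. Choose a minimal finite $S$ with $W\subseteq B_S$. Let $k$ be the common kernel of the $F$-derivations annihilating $\langle X\rangle+B_S$. By duality, we must show that $S\subseteq k$.

If $z\in S\cap k$, then $J(z)\subset k$. So both $B_{S\cap k}$ and $W$ map to zero in $\Omega_{K/k}$.

If $z\in S\setminus k$, then $(z,J(z))$ is a jet and $j(z)\notin k$. By (5) and minimality, these points $z$ lie in distinct orbits. By Proposition 2, their forms are independent in $\Omega_{K/k}$.

Write an element of $W$ as a combination of the forms attached to $S$, and pass to $\Omega_{K/k}$. All coefficients attached to $S\setminus k$ must vanish. Hence $W\subseteq B_{S\cap k}$, and minimality gives $S\subseteq k$. ∎

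*Proof of Theorem 4.* **Pregeometry.** By duality, $a\in j\mathrm{cl}(A)$ if and only if $da\in\langle A\rangle+B_D$ in $\Omega_{K/\mathbb Q}$. So $j\mathrm{cl}$ is pulled back from linear span in $\Omega_{K/\mathbb Q}/B_D$, and is a pregeometry. Its dimension $\dim^jX$ is the dimension of $\langle X\rangle$ modulo $B_D$. This may equally be computed in $\Omega_{K/C}$, since $\langle C\rangle\subseteq B_D$.

**Khovanskii systems.** Apply a $j$-derivation killing $A$ to the equations of a Khovanskii system over $A$. The Jacobian is invertible, so the derivation kills the solution. Thus $\mathrm{kcl}(A)\subseteq j\mathrm{cl}(A)$.

Conversely, let $a\in j\mathrm{cl}(A)$. Lemma 5, with $F=\mathbb Q(A)$ and $X=\{a\}$, gives $S=\{z_1,\dots,z_n\}$ with $da,dz_1,\dots,dz_n\in B_S$. Consider all
$$f\in\mathbb Z[A][X_0,\dots,X_n,J(X_1),\dots,J(X_n)]$$
that vanish at $(a,z_1,\dots,z_n)$. Suppose that $v\in K^{n+1}$ is annihilated by all their formal gradients at this point. Then the assignment
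$$a\mapsto v_0,\qquad z_i\mapsto v_i,\qquad j^{(t)}(z_i)\mapsto j^{(t+1)}(z_i)v_i\quad(t\le2)$$
is compatible with every polynomial relation over $F$. So it extends to an $F$-derivation of $K$. This derivation annihilates $B_S$, and hence $v=0$.

The gradients therefore span $K^{n+1}$. Any $n+1$ of the $f$ with independent gradients form a Khovanskii system, so $a\in\mathrm{kcl}(A)$.

**Predimension.** Take $F=C$, so that $B_{D\cap C}=0$. By (5), the transcendence degree in the definition of $\delta(Y)$ equals $\dim(\langle Y\rangle+B_{Y\cap D})$. By (5) and Proposition 2, applied to all $j$-derivations, $\dim B_{Y\cap D}=3n(Y)$. Therefore
$$\delta(Y)=\dim\bigl((\langle Y\rangle+B_{Y\cap D})/B_{Y\cap D}\bigr).$$
For $Y\supseteq X$, this is at least $\dim^jX$.

Now take $Y=X\cup S$ with $S$ as in Lemma 5. By the second inclusion of that lemma, $\delta(Y)$ is at most the dimension of $\langle X\rangle$ modulo $B_S$. By the first inclusion, that dimension is $\dim^jX$. Thus $\dim_\delta=\dim^j$, and so $\mathrm{cl}_\delta=j\mathrm{cl}$. ∎
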